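\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tA}{\tilde A}
\newcommand{\bO}{\bar\Omega}

\title{\large\sc N=2 Higher Derivative F-terms as BPS Sums\\
and the Stokes Constants of K3 Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The one-loop couplings $F_gW^{2g}$ of $N{=}2$ heterotic strings have leading poles described by the $c{=}1$ string. We show that the same structure gives the entire amplitude. For any rank, any $g\ge2$ and any non-singular point of moduli space, $F_g$ is a sum of one universal integral over all BPS charges, weighted by the BPS indices. We use this formula to determine the Borel plane of the genus expansion. The Borel transform continues to the whole plane with singularities only at BPS central charges. The series is Borel summable along every ray that avoids them, and the Stokes constants are the BPS indices. We prove the same statements for the Gromov--Witten potentials of fibre classes in compact K3-fibred Calabi--Yau threefolds. This establishes the resurgence conjecture of topological string theory for these threefolds in the limit of large base, for all vertical D4--D2--D0 charges.
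\end{abstract}

\section{Introduction}

Heterotic--type II duality with $N=2$ supersymmetry \cite{kv} gives rare access to all genera of the topological string on a compact Calabi--Yau threefold. The genus $g$ partition function \cite{bcov} is the coefficient $F_g$ of the F-term $W^{2g}$. Antoniadis, Gava, Narain and Taylor \cite{agnt} expressed its heterotic weak coupling limit as a one-loop integral and checked the holomorphic anomaly equation. They also found that when a multiplet with central charge $Z$ becomes massless,
\be
F_g\simeq\Omega\,\chi(g)\,Z^{2-2g},\qquad \chi(g)=\frac{B_{2g}}{2g(2g-2)},
\label{pole}
\ee
with $\Omega=-2$ for a vector multiplet. The numbers $\chi(g)$ are the coefficients of the $c=1$ free energy at the self-dual radius, as proposed in ref.~\cite{gv}.

Much more is now known at each fixed genus. The integral was evaluated by lattice reduction \cite{hm,bor,mm,kkrs}. The answer agrees with the Gromov--Witten theory of fibre classes in a K3 fibration, by the Noether--Lefschetz correspondence \cite{mp,kmps} and the proof \cite{pt} of the formula of ref.~\cite{kkv}. Its modular properties were studied further in refs.~\cite{dps,ow}. The pole (\ref{pole}) was sharpened to the gap condition \cite{hkq}, which has been applied to K3 fibrations \cite{hk} and recently proved for the quintic \cite{cgyz}.

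The sum over genera is less well understood. The resurgence conjecture \cite{cesv,gkkm,im,dk}, reviewed in ref.~\cite{gu}, extends (\ref{pole}) from one light state to the whole spectrum. It says that the Borel transform of $\sum\lambda^{2g-2}F_g$ is singular at the central charges of BPS states, that the discontinuities have a universal dilogarithmic form, and that their coefficients are the BPS indices. This is established for the $c=1$ string and the resolved conifold \cite{ps,astt}. For compact threefolds the evidence consists of formal solutions of the anomaly equations, the Gopakumar--Vafa formula for D2--D0 charges, and numerical work. We know of no proof for a compact threefold that covers charges with D4-branes, even in the heterotic limit.

Here we settle the question in that limit. Let $\Omega(\gamma)$ be the index of the perturbative heterotic BPS states of charge $\gamma$, and $Z_\gamma$ their central charge, normalized as in section 4. Put
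\be
\mu_\gamma(\lambda)=\frac{Z_\gamma}{\lambda}-\lambda\bar Z_\gamma,\qquad
D(\mu)=\Li_2(e^{2\pi i\mu})+2\pi i\mu\,\ln(1-e^{2\pi i\mu}),
\label{defD}
\ee
and let $\ell_\gamma$ be the ray from the origin through $A_\gamma=-2\pi iZ_\gamma$. We prove three statements.

\medskip\noindent
(I) {\it At every point of moduli space without massless charged BPS states, and for all $g\ge2$,}
\be
F_g=\frac1{4\pi^2}\lim_{R\downarrow1}\ \sum_{\gamma\ne0}\Omega(\gamma)\int_{\ell_\gamma}\frac{d\lambda}{\lambda^{2g-1}}\,D\big(R\,\mu_\gamma(\lambda)\big).
\label{main}
\ee

\noindent
(II) {\it At every such point the Borel transform of $F=\sum_{g\ge2}\lambda^{2g-2}F_g$ converges near the origin. It continues along every path that avoids the discrete set of points $kA_\gamma$ with $k\ge1$, $\gamma\neq0$ and $\Omega(\gamma)\ne0$. The Borel sum $\cS_\theta F$ exists for small $\lambda$ in every direction $\theta$ that avoids this set. For two such directions with $\theta_1<\theta_2<\theta_1+\pi$,}
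\be
\cS_{\theta_1}F-\cS_{\theta_2}F=\frac1{2\pi i}\sum_{\theta_1<\arg A_\gamma<\theta_2}\Omega(\gamma)\,D\big(\mu_\gamma(\lambda)\big).
\label{stokes}
\ee

\noindent
(III) {\it Statement (II) also holds for the holomorphic potentials $\cF_g(t)$, that is for the Gromov--Witten potentials of fibre classes, throughout the large volume domain (\ref{domain}). The only change is that $\bar Z_\gamma$ in (\ref{defD}) is replaced by the D4-brane charge.}

\medskip
Eq.~(\ref{pole}) is the small $Z$ limit of two terms of (\ref{main}). The method is to write the space-time factor of the one-loop integrand as a Poincar\'e series and to unfold against it. Unfolding against Poincar\'e series in order to keep T-duality manifest is due to Angelantonj, Florakis and Pioline \cite{afp}. They expand the elliptic genus, and obtain sums over the charges attached to its polar terms. We leave the elliptic genus intact, so that every BPS index appears, with a coefficient independent of $g$. The price is that the sum sits exactly at its Hagedorn radius, and a cancellation has to be proved. Integrals along BPS rays of the type (\ref{main}) are familiar from the Riemann--Hilbert problems of refs.~\cite{gmn,br}, which were related to resurgence in refs.~\cite{astt,amp}.

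Section 2 defines the couplings and collects bounds on the spectrum. Section 3 gives the type II dictionary, the rank 3 model and the prediction of the conjecture. Statements (I), (II) and (III) are derived in sections 4, 5 and 6, and section 7 says what remains open. Two estimates needed in section 4 are proved in the Appendix.

\section{One-loop couplings and the BPS spectrum}

Let $\Lambda$ be an even lattice of signature $(2,n_V)$ with $n_V\ge1$. Charges $\gamma$ lie in the dual lattice $\Lambda^*$. A point of moduli space is a vector $X\in\Lambda\otimes\mathbb C$, up to scale, with $X^2=0$ and $X\cdot\bar X>0$. We write
\be
Z_\gamma=\gamma\cdot X,\qquad \tZ_\gamma=\frac{\gamma\cdot\bar X}{X\cdot\bar X},\qquad
\|\gamma\|^2=4Z_\gamma\tZ_\gamma-\gamma^2 .
\ee
The last expression is the positive definite form $P_L^2+P_R^2$.

The internal conformal field theory enters through its elliptic genus $\Phi_\gamma(\tau)=\Phi_{-\gamma}(\tau)$, which depends on $\gamma$ modulo $\Lambda$. We assume only the following. The vector $\Phi$ is holomorphic in the upper half plane, it is modular of weight $-1-n_V/2$ in the Weil representation of $\Lambda$, and it is $O(q^{-1})$ at infinity, where $q=e^{2\pi i\tau}$. The BPS index is the Fourier coefficient
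\be
\Omega(\gamma)=[q^{\gamma^2/2}]\,\Phi_\gamma .
\ee
We call $\gamma\ne0$ a BPS charge if $\Omega(\gamma)\ne0$. We call $X$ regular if $Z_\gamma\ne0$ for every BPS charge.

The space-time bosons contribute the generating function found in ref.~\cite{agnt},
\be
G(z)=e^{-\pi z^2/\tau_2}P(z)=\sum_{g\ge0}G_g\,z^{2g-2},\qquad
P(z)=\frac{\vartheta_1'(0,\tau)^2}{\vartheta_1(z,\tau)^2}=\sum_{g\ge0}P_g\,z^{2g-2},
\label{defG}
\ee
where the odd theta function $\vartheta_1$ vanishes on $\mathbb Z+\tau\mathbb Z$. Throughout the paper we set $m=2g-2$. For $g\ge2$ the coupling is
\be
F_g=\frac1{8\pi^2}\int_\Sigma\frac{d^2\tau}{\tau_2}\,G_g\,\Theta_g,\qquad
\Theta_g=\sum_{\gamma\in\Lambda^*}\Phi_\gamma(\tau)\,q^{-\gamma^2/2}\,(2i\tau_2\tZ_\gamma)^m\,e^{-4\pi\tau_2Z_\gamma\tZ_\gamma}.
\label{defF}
\ee
Here $\Sigma$ is the standard fundamental domain, and the $\tau_1$ integral is done first. The modular weights of $G_g$ and $\tau_2\Theta_g$ are $2g$ and $-2g$. This is the integral of refs.~\cite{agnt,mm}, up to the reflection $\tau\to-\bar\tau$ and a normalization of the form $c_1c_2^{\,g}$. It is real analytic at regular points. It is homogeneous of degree $-m$ in $X$, so a rescaling of $X$ is a rescaling of $\lambda$. In a general normalization $\mu_\gamma=Z_\gamma/\lambda-\lambda\tZ_\gamma$.

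Below, $C$ and $\kappa$ denote positive constants that may change from line to line. They are independent of $g$ and $\gamma$, and uniform on compact sets of regular points.

Let ${\rm ht}(\tau)$ be the largest imaginary part in the $SL(2,\mathbb Z)$ orbit of $\tau$. The Weil representation is unitary and the weight of $\Phi$ is negative, so
\be
|\Phi_\gamma(\tau)|\le C\,e^{2\pi\,{\rm ht}(\tau)},\qquad {\rm ht}(\tau)\le\max(\tau_2,1/\tau_2).
\label{phibound}
\ee
Computing the coefficient of $q^l$ at $\tau_2=l^{-1/2}$ bounds it by $Ce^{4\pi\sqrt l}$. A BPS charge has $-2\le\gamma^2\le2Z_\gamma\tZ_\gamma$. With $X\cdot\bar X=1$ it therefore obeys
\be
|\Omega(\gamma)|\le C\,e^{4\pi|Z_\gamma|},\qquad \|\gamma\|^2\le4|Z_\gamma|^2+2 .
\label{hagedorn}
\ee
Hence there are $O(M^{n_V+2})$ BPS charges with $|Z_\gamma|\le M$. At a regular point they all satisfy
\be
\kappa\|\gamma\|\le|Z_\gamma|\le C\|\gamma\| .
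\label{support}
\ee

The function $D$ has the expansion
\be
D(\mu)=\sum_{k\ge1}\frac{1-2\pi ik\mu}{k^2}\,e^{2\pi ik\mu},\qquad
|D(\mu)|\le C(1+|\mu|)\,e^{-2\pi\im\mu}\quad\text{for }\im\mu\ge\kappa .
\label{Dseries}
\ee
The sum over $k$ can be absorbed into the rational indices
\be
\bO(\gamma)=\sum_{k|\gamma}\frac{\Omega(\gamma/k)}{k^2}.
\ee
They obey the first bound in (\ref{hagedorn}), and (\ref{support}) holds on their support.

\section{Type II dictionary and the rank 3 case}

Suppose that $\Lambda$ is the sum of a hyperbolic plane and a lattice $L$ of signature $(1,n_V-1)$. We write $\gamma=(r,\beta,n)$ with $r,n\in\mathbb Z$, $\beta\in L^*$ and $\gamma^2=\beta^2+2rn$. In special coordinates $t=x+iy$,
\be
X(t)=(1,\,t,\,-\tfrac12t^2),\qquad Z_\gamma=n+\beta\cdot t-\tfrac12rt^2,\qquad X\cdot\bar X=2y^2 .
\label{tube}
\ee
Define
\be
N_g(\beta)=\frac1{4\pi^2}[q^{\beta^2/2}]\,P_g\Phi_\beta,\qquad
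\cF_g(t)=\sum_{\beta\cdot y>0}N_g(\beta)\Li_{3-2g}(e^{2\pi i\beta\cdot t})+\tfrac12N_g(0)\,\zeta(3-2g),
\label{defhol}
\ee
with the last term omitted for $g=1$. We work in the domain
\be
y^2>2,\qquad \beta\cdot y\ne0\ \text{ for all BPS charges }(0,\beta,0).
\label{domain}
\ee
The series converge there, because $N_g(\beta)$ vanishes for $\beta^2<-2$ and grows at most like a power times $e^{2\pi\sqrt{2\beta^2}}$.

All points of (\ref{domain}) are regular. This is clear for charges with $r=0$. For $r\ne0$ we have $2rZ_\gamma=\gamma^2-(\beta-rt)^2$. If this vanishes then $\beta-rx$ is orthogonal to $y$, so $\gamma^2\le-r^2y^2<-2$ and $\Omega(\gamma)=0$.

Two known results give these quantities a geometric meaning. Consider a smooth projective Calabi--Yau threefold fibred over $\mathbb P^1$ by $L$-polarized K3 surfaces with at most nodal fibres. Its Noether--Lefschetz numbers form a holomorphic modular form of weight $11-n_V/2$ \cite{mp,kmps}. Take $\Phi$ to be this form divided by $\eta^{24}$.

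First, the Gopakumar--Vafa invariants of a fibre class $\beta$ satisfy \cite{mp,pt}
\be
\sum_h n^h_\beta\,(2\sin\pi z)^{2h-2}=\sum_gN_g(\beta)\,z^{2g-2}.
\ee
For $g\ge2$, $\cF_g$ is therefore $(2\pi)^{2g-2}$ times the genus $g$ Gromov--Witten potential of the fibre classes. The last term of (\ref{defhol}) is the constant map contribution, with Euler number $-\Omega(0)$. The topological string coupling is $2\pi\lambda$.

Second, $(r,\beta,n)$ are the D4, D2 and D0 charges of branes supported on the fibres, and $\bO(\gamma)$ is their generalized Donaldson--Thomas invariant. This was derived in ref.~\cite{bcd}, extending ref.~\cite{gs}, for generic nodal fibrations and assuming the correspondence between Gromov--Witten and stable pair invariants. Our proofs use only the properties of $\Phi$ listed in section 2.

We can now state what the conjecture predicts. In the form of refs.~\cite{im,dk}, a charge $\gamma$ acts on the partition function across its Stokes ray by
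\be
\exp\Big[\frac{\Omega(\gamma)}{2\pi i}\Big(\Li_2(e^{-{\sf D}_\gamma})-{\sf D}_\gamma\ln(1-e^{-{\sf D}_\gamma})\Big)\Big],
\label{conj}
\ee
up to the convention for the sense of crossing. Here ${\sf D}_\gamma$ is $A_\gamma/\lambda$ with the magnetic periods replaced by derivatives. Let $S$ be the K\"ahler modulus of the base, dual to the heterotic dilaton. For a vertical charge,
\be
{\sf D}_\gamma=-\frac{2\pi i}{\lambda}(n+\beta\cdot t)-r\lambda\,\partial_S .
\ee
If terms of order $e^{2\pi iS}$ are dropped, the partition function depends on $S$ only through the classical factor $\exp[-2\pi iS(t^2/2\lambda^2+1)]$. The constant $1$ is the Euler number of K3 divided by 24. Then ${\sf D}_\gamma$ acts as multiplication by $-2\pi i(Z_\gamma/\lambda-r\lambda)$, and the logarithm of (\ref{conj}) is exactly the jump asserted in (III).

The rank 3 model of refs.~\cite{kv,agnt}, dual to $X_{12}(1,1,2,2,6)$, has $L=\langle2\rangle$ and $t^2=2T^2$. Its central charges are the integral quadratic polynomials
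\be
Z_\gamma=n+dT-rT^2,\qquad \tfrac12\gamma^2=\tfrac14(d^2+4rn).
\ee
The index depends only on the discriminant, and is read from \cite{kkrs}
\be
\Phi_0+\Phi_{1/2}=-2q^{-1}+252+2496\,q^{1/4}+223752\,q+\dots
\label{rank3}
\ee
The $W$ bosons have $Z=\pm(1+T^2)$, and the domain (\ref{domain}) is $\im T>1$.

\section{Computation of $F_g$ as a sum over BPS states}

In this section $X$ is regular and $X\cdot\bar X=1$, so that $\tZ_\gamma=\bar Z_\gamma$.

We begin by expanding $G(z)$ in partial fractions. For $\omega\in\mathbb Z+\tau\mathbb Z$, the quasi-periodicity of $\vartheta_1$ gives
\be
G(z+\omega)=e^{-\pi\bar\omega(2z+\omega)/\tau_2}\,G(z).
\ee
Since $G(z)=z^{-2}+O(1)$ at the origin, this fixes the principal part at every pole. It also shows that $|G(z)|\,e^{\pi|z|^2/\tau_2}$ is doubly periodic, so $G$ decays in all directions away from its poles. Consequently
\be
G(z)=\sum_\omega e^{-\pi|\omega|^2/\tau_2}\Big[\frac1{(z-\omega)^2}-\frac{2\pi\bar\omega}{\tau_2}\,\frac1{z-\omega}\Big].
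\ee
Indeed, the difference of the two sides is entire, and it tends to zero on the boundaries of the parallelograms with vertices $(N+\frac12)(\pm1\pm\tau)$. Expanding at $z=0$ we find $G_g=G_g^{(1)}$, where
\be
G^{(s)}_g=\sum_{\omega\ne0}\frac1{\omega^{2g}}\Big(2g-1+\frac{2\pi s|\omega|^2}{\tau_2}\Big)e^{-\pi s|\omega|^2/\tau_2}.
\label{poincare}
\ee
Write $\omega=k(c\tau+d)$ with $k\ge1$ and $c,d$ coprime. This exhibits $G_g^{(s)}$ as a Poincar\'e series of weight $2g$. Its seed is the sum of the terms with $c=0$, and depends only on $\tau_2$.

Let $F_g(s)$ be the integral (\ref{defF}) with $G_g^{(s)}$ in place of $G_g$. Up to powers, $\Theta_g$ grows at most like $e^{2\pi\tau_2}$. For real $s>2$ the terms with $c\ne0$ are therefore absolutely integrable, and we may unfold $\Sigma$ to the strip:
\be
F_g(s)=\frac1{4\pi^2}\sum_{k\ge1}\frac1{k^{2g}}\int_0^\infty\frac{d\tau_2}{\tau_2}\Big(m+1+\frac{2\pi sk^2}{\tau_2}\Big)e^{-\pi sk^2/\tau_2}\,J_g(\tau_2),
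\label{strip}
\ee
\be
J_g(\tau_2)=\int_{-1/2}^{1/2}d\tau_1\,\Theta_g=\sum_{\gamma\ne0}\Omega(\gamma)\,(2i\tau_2\bar Z_\gamma)^m\,e^{-4\pi\tau_2|Z_\gamma|^2}.
\label{defJ}
\ee
Level matching has produced the BPS indices.

The physical value $s=1$ lies outside the range where unfolding is justified. Moreover (\ref{hagedorn}) bounds $J_g$ at small $\tau_2$ only by a power times $e^{\pi/\tau_2}$, which is marginal at $s=1$. The Appendix supplies the two facts we need:
\begin{itemize}
\item[(a)] $F_g(s)$ is holomorphic in a complex neighbourhood of the half line $[1,\infty)$.
\item[(b)] There is $\delta>0$, independent of $g$ and locally uniform in $X$, such that
\[
|J_g(\tau_2)|\le(Cm)^m\,e^{\pi(1-\delta)/\tau_2}\qquad\text{for }\tau_2\le1 .
\]
\end{itemize}
For $\tau_2\ge1$, eqs.~(\ref{hagedorn}) and (\ref{support}) give directly $|J_g|\le(Cm)^me^{-\kappa\tau_2}$. So the right hand side of (\ref{strip}) is holomorphic for $\re s>1-\delta$, and is bounded by $(Cm)^m$ on compact subsets. By (a), eq.~(\ref{strip}) then holds down to $s=1$.

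Now let $s=R^2$ with $R>1$. In the term labelled by $\gamma$ and $k$ substitute
\be
\lambda=\frac{Rk}{2i\tau_2\bar Z_\gamma}\in\ell_\gamma,\qquad u=|\lambda|,\qquad \mu_\gamma(\lambda)=i|Z_\gamma|\Big(u+\frac1u\Big).
\ee
The term becomes
\be
\frac{R^m\,\Omega(\gamma)}{4\pi^2k^2}\int_{\ell_\gamma}\frac{d\lambda}{\lambda^{m+1}}\big(m+1+4\pi Rk|Z_\gamma|u\big)\,e^{-2\pi Rk|Z_\gamma|(u+1/u)} .
\ee
Since $u+1/u\ge2$ and $R>1$, the sums and integrals converge absolutely by (\ref{hagedorn}). An integration by parts replaces $m$ in the bracket by $2\pi Rk|Z_\gamma|(1/u-u)$, and the bracket turns into $1-2\pi iRk\mu_\gamma$. Summing over $k$ with (\ref{Dseries}) we obtain
\be
R^{-m}F_g(R^2)=\frac1{4\pi^2}\sum_{\gamma\ne0}\Omega(\gamma)\int_{\ell_\gamma}\frac{d\lambda}{\lambda^{m+1}}\,D(R\mu_\gamma).
\label{withR}
\ee
The limit $R\downarrow1$ proves (I). In terms of Bessel functions it reads
\be
F_g=\frac1{2\pi^2}\lim_{R\downarrow1}\sum_{\gamma\ne0}\bO(\gamma)\Big(-\frac{\bar Z_\gamma}{Z_\gamma}\Big)^{g-1}\Big[K_m(v)-vK_m'(v)\Big]_{v=4\pi R|Z_\gamma|}.
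\ee

Both results of ref.~\cite{agnt} can be seen in the individual terms. As $Z_\gamma\to0$, the pair $\pm\gamma$ contributes $\Omega(\gamma)$ times
\be
\frac{(-1)^{g-1}}{2\pi^2}\,\frac{(m+1)\,\Gamma(m)\,\zeta(m+2)}{(2\pi Z_\gamma)^m}=\chi(g)\,Z_\gamma^{2-2g}
\ee
to leading order, which is (\ref{pole}). In the rank 3 model, with the normalization (\ref{tube}), every $\mu_\gamma$ is annihilated by
\be
\partial_{\bar T}+\frac{\lambda^2}{(T-\bar T)^2}\Big(\partial_T+\frac{2}{T-\bar T}\,\lambda\partial_\lambda\Big).
\ee
Each integral $I_g$ in (\ref{withR}) therefore obeys the holomorphic anomaly equation on its own:
\be
\partial_{\bar T}I_g=-\frac1{(T-\bar T)^2}\Big(\partial_T+\frac{4g-8}{T-\bar T}\Big)I_{g-1}.
\label{anomaly}
\ee

To sum over genera we need a version of (I) that converges absolutely and is uniform in $g$. For $0<\rho<1$ define
\be
\cT_g(\rho)=\frac1{4\pi^2}\sum_{\gamma\ne0}\Omega(\gamma)\int_{\ell_\gamma,\ |\lambda|<\rho}\frac{d\lambda}{\lambda^{m+1}}\,D(\mu_\gamma).
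\label{defT}
\ee
This converges absolutely because $\rho+1/\rho>2$. We claim that, locally uniformly in $X$,
\be
F_g=\cT_g(\rho)+O\big(m^{2n_V+6}\rho^{-m}\big).
\label{trunc}
\ee

Let $E_g(R)$ be the part of (\ref{withR}) that comes from $|\lambda|>\rho$. The part from $|\lambda|<\rho$ is holomorphic for $(\rho+1/\rho)\re R>2$, and near $R=1$ it is bounded by $(Cm)^m$ because $u^{-m}e^{-\kappa/u}\le(Cm)^m$. We have seen that (\ref{strip}) obeys the same bound. Hence $E_g$ extends holomorphically to a disc $|R-1|<2r_0$ independent of $g$, on which
\be
|E_g(R)|\le(Cm)^m .
\label{crude}
\ee
On the part of this disc with $\re R=1+\epsilon>1$, the series for $E_g$ converges absolutely. Using $u^{-m}\le\rho^{-m}$ and (\ref{hagedorn}) we get
\be
|E_g(R)|\le C\rho^{-m}\sum_{\gamma\ {\rm BPS}}(1+|Z_\gamma|)\,e^{-4\pi\epsilon|Z_\gamma|}\le C\rho^{-m}\epsilon^{-n_V-3}.
\label{fine}
\ee
Consider the half disc $|R-1-\epsilon|<r_0$, $\re R<1+\epsilon$, with $\epsilon<r_0/2$. Seen from $R=1$, its circular arc has harmonic measure at most $C\epsilon$. The function $\ln|E_g|$ is subharmonic. Using (\ref{fine}) on the diameter and (\ref{crude}) on the arc gives
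\be
|E_g(1)|\le C\rho^{-m}\epsilon^{-n_V-3}\,(Cm)^{Cm\epsilon}.
\ee
For large $m$ choose $\epsilon=m^{-2}$. The last factor is then bounded, and (\ref{trunc}) follows.

\section{Borel singularities and Stokes constants}

We derive (II) from a hypothesis that will also cover the holomorphic potentials. Let $X$ be regular, and let $\mu_\gamma=Z_\gamma/\lambda-\lambda\tZ_\gamma$, where $\tZ_\gamma$ may now be {\it any} linear function of $\gamma$. By (\ref{support}), the sum (\ref{defT}) converges absolutely for small $\rho$, and decreasing $\rho$ changes it by $O(C^g)$. Suppose that a sequence $f_g$ satisfies
\be
f_g=\cT_g(\rho)+O(C^g).
\label{hyp}
\ee
By (\ref{trunc}) this is true of $F_g$. The Borel transform and Borel sum of $f=\sum_{g\ge2}\lambda^{2g-2}f_g$ are
\be
\hat f(\xi)=\sum_{g\ge2}\frac{f_g}{(2g)!}\,\xi^{2g},\qquad
\cS_\theta f=\frac1{\lambda^3}\int_0^{e^{i\theta}\infty}d\xi\;e^{-\xi/\lambda}\hat f(\xi).
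\ee

Put $\tA_\gamma=2\pi i\tZ_\gamma$, so that $2\pi i\mu_\gamma=-A_\gamma/\lambda-\tA_\gamma\lambda$. For small $\xi$ we may sum over $g$ under the integrals in (\ref{defT}). This gives the kernel $\lambda\cosh(\xi/\lambda)$, up to a polynomial in $\xi$. The symmetry $(\gamma,\lambda)\to(-\gamma,-\lambda)$ lets us replace $\cosh$ by the exponential. With $w=1/\lambda$ we find
\be
\hat f(\xi)=\frac1{4\pi^2}\sum_{\gamma\ne0}\bO(\gamma)\,b_\gamma(\xi)+E(\xi),
\label{borel}
\ee
\be
b_\gamma(\xi)=\int\frac{dw}{w^3}\Big(1+A_\gamma w+\frac{\tA_\gamma}w\Big)e^{-\tA_\gamma/w}\,e^{-(A_\gamma-\xi)w}.
\ee
The contour runs from $|w|=1/\rho$ to infinity with $A_\gamma w>0$. The function $E$ is entire and of exponential type, by (\ref{hyp}).

To continue $b_\gamma$, follow the circle $|w|=1/\rho$ until $(A_\gamma-\xi)w$ is positive, and then go radially to infinity. This defines $b_\gamma$ on the universal cover of $\mathbb C\setminus\{A_\gamma\}$. Recall that $|\tA_\gamma|\le C|A_\gamma|$. On the plane cut radially from $A_\gamma$ to infinity, the new contour gives
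\be
|b_\gamma(\xi)|\le C(1+|A_\gamma|)\,e^{\rho|\tA_\gamma|+|A_\gamma-\xi|/\rho}.
\label{near}
\ee
For $|\xi|\le|A_\gamma|/2$ the original contour gives
\be
|b_\gamma(\xi)|\le C(1+|A_\gamma|)\,e^{\rho|\tA_\gamma|-|A_\gamma|/2\rho}.
\label{far}
\ee
Fix $\rho$ so small that (\ref{far}) is summable against $|\bO(\gamma)|$. On any disc, all but finitely many terms of (\ref{borel}) are then holomorphic, and their sum converges uniformly. So $\hat f$ continues along every path that avoids the discrete set of $A_\gamma$ with $\bO(\gamma)\ne0$.

The singularities are explicit. Expand
\be
\Big(1+\frac{A_\gamma}\lambda+\tA_\gamma\lambda\Big)e^{-\tA_\gamma\lambda}=\sum_{j\ge-1}\alpha_j\lambda^j,\qquad
\alpha_{-1}=A_\gamma,\quad\alpha_0=1-A_\gamma\tA_\gamma,\ \dots
\label{alpha}
\ee
Each term gives an exponential integral, and
\be
b_\gamma(\xi)=-\ln(A_\gamma-\xi)\sum_{j\ge-1}\alpha_j\frac{(\xi-A_\gamma)^{j+2}}{(j+2)!}+\text{entire}.
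\label{log}
\ee
At a generic point of moduli space distinct charges have distinct central charges. There $A_\gamma$ is a singularity of $\hat f$ if and only if $\bO(\gamma)\ne0$.

Next take a ray of direction $\theta$ that contains none of these points. This excludes only countably many $\theta$. Apply (\ref{near}) to the charges with $|A_\gamma|<2|\xi|$ and (\ref{far}) to the others. Along the ray we obtain
\be
\sum_\gamma|\bO(\gamma)\,b_\gamma(\xi)|\le C\,e^{C|\xi|},
\label{growth}
\ee
with $C$ independent of $\theta$. No Diophantine condition on $\theta$ is needed, because (\ref{near}) stays finite as $\xi\to A_\gamma$. Thus $\cS_\theta f$ exists in the disc $\re(e^{i\theta}/\lambda)>C$. It is asymptotic to $f$ by Watson's lemma, and it may be computed term by term.

Finally take two such directions with $\theta_1<\theta_2<\theta_1+\pi$, and $\lambda$ in both discs. The function $E$, and each $b_\gamma$ with $A_\gamma$ outside the sector, has the same Laplace transform along the two rays. If $A_\gamma$ is inside the sector, we collapse both rays onto the cut. By (\ref{log}), the value of $b_\gamma$ on the side of $\theta_1$ minus its value on the side of $\theta_2$ is $-2\pi i$ times the series multiplying the logarithm. Its contribution to $\cS_{\theta_1}f-\cS_{\theta_2}f$ is
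\be
-\frac{2\pi i}{4\pi^2}\,\bO(\gamma)\,e^{-A_\gamma/\lambda}\sum_j\alpha_j\lambda^j=\frac{\bO(\gamma)}{2\pi i}\,(1-2\pi i\mu_\gamma)\,e^{2\pi i\mu_\gamma}.
\ee
Summing over $\gamma$ and using (\ref{Dseries}) gives (\ref{stokes}). This proves (II).

\section{The holomorphic limit}

To prove (III) we must establish (\ref{hyp}) for $f_g=\cF_g(t)$ and $\tZ_\gamma=r$. Formally this is the limit $\bar t\to\infty$ of (\ref{trunc}), but the estimates of section 4 require $\bar t$ to be the complex conjugate of $t$. We use a change of variables instead.

Adopt the normalization (\ref{tube}), put $a=1/2y^2$, and define
\be
t'=\frac{t-a\lambda^2\,\bar t}{1-a\lambda^2},\qquad \lambda'=\frac{\lambda}{1-a\lambda^2}.
\label{change}
\ee
The vectors $X(t)/\lambda-a\lambda\bar X$ and $X(t')/\lambda'-\lambda'(0,0,1)$ have the same first two entries, and both have square $-2$. They are therefore equal, and
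\be
\frac{Z_\gamma(t)}{\lambda}-a\lambda\,\overline{Z_\gamma(t)}=\frac{Z_\gamma(t')}{\lambda'}-r\lambda' .
\label{samemu}
\ee
That the heterotic anomaly equation is tied to a $W^2$-dependent deformation of the period vector was observed in ref.~\cite{dclmr}.

The argument has three steps. We show that (\ref{change}) turns the holomorphic series into the heterotic one, up to a convergent series. We show the same for the two BPS sums. Then we show that convergence can be carried back through (\ref{change}).

\medskip\noindent{\it First step.}
Let $\cF(t,\lambda)=\sum_{g\ge0}\lambda^{2g-2}\cF_g(t)$, a formal series. We claim that in the domain (\ref{domain}), for $g\ge3$,
\be
F_g=[\lambda^{m}]\Big(\cF(t',\lambda')+\tfrac12N_1(0)\ln(1-a\lambda^2)\Big)+a^{g-3}F^0_3(y),
\label{link}
\ee
where $F_3^0$ is a locally bounded function. This is a rearrangement of the lattice reduction of refs.~\cite{bor,mm}. We go through it because we need the dependence on $g$.

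Poisson resummation in $n$ replaces $(r,n)$ by a pair $(r,k)$ on which $SL(2,\mathbb Z)$ acts linearly. The terms with $r=0$ are
\be
\Theta^k_g=\sum_{\beta\in L^*}\Phi_\beta\,q^{-\beta^2/2}\int_{\mathbb R}dn\;e^{-2\pi ikn}\,(2i\tau_2\tZ)^m\,e^{-4\pi\tau_2Z\tZ},
\ee
with $Z=n+\beta\cdot t$, $\tZ=a(Z-2ib)$ and $b=\beta\cdot y$. For large $y^2$ the non-zero orbits unfold (ref.~\cite{bor}, Theorems 5.2 and 7.1). Then $F_g$ is the sum of two integrals of the form (\ref{defF}). The first, $F^0_g$, is the integral of $\Theta^0_g$ over $\Sigma$. The second is the integral of $\sum_{k\ne0}\Theta_g^k$ over the strip, and is evaluated term by term. Both are regulated by a factor $\tau_2^{-\sigma}$ and continued to $\sigma=0$. The regulator matters only for $\beta=0$.

In the strip we insert $G_g=\sum_{h+j=g}P_h\,(-\pi/\tau_2)^j/j!$ and set $p=2h-2$. The $\tau_1$ integral gives $\frac12N_h(\beta)$. The $\tau_2$ integral is
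\be
\int_0^\infty\frac{d\tau_2}{\tau_2}\,\frac{(-\pi/\tau_2)^j}{j!}\,(2i\tau_2\tZ)^m\,e^{-4\pi\tau_2Z\tZ}
=\frac{\Gamma(p+j)}{j!}\,\frac{(-2\pi i\tZ)^j}{(-2\pi iZ)^{p+j}}.
\label{tauint}
\ee
It converges because $p+j\ge g-2\ge1$. If $\beta\ne0$ and $b=0$, then $\beta^2<0$, so $N_h(\beta)$ is proportional to $\Omega(0,\beta,0)$ and vanishes by (\ref{domain}). For $b\ne0$ the integral (\ref{tauint}) converges as a tempered distribution in $n$, so it commutes with the Fourier transform.

The symmetry $(\beta,k)\to(-\beta,-k)$ lets us take $b>0$ and drop the factor $\frac12$. In that case
\[
\frac{\Gamma(p+j)}{(-2\pi iZ)^{p+j}}=\int_0^\infty dk\;k^{p+j-1}e^{2\pi ikZ},
\]
and multiplication by $-2\pi i\tZ$ acts on the coefficient of $e^{2\pi ikZ}$ as $a(\partial_k-4\pi b)$. The Fourier transform of (\ref{tauint}) therefore vanishes for $k<0$. For $k>0$ it equals
\be
e^{2\pi ik\beta\cdot t}\,\frac{a^j}{j!}(\partial_k-4\pi b)^jk^{p+j-1}=e^{2\pi ik\beta\cdot t}\,k^{p-1}a^j\,L_j^{(p-1)}(4\pi kb),
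\ee
by Rodrigues' formula for the Laguerre polynomials. Their generating function is
\[
\sum_jw^jL_j^{(p-1)}(v)=(1-w)^{-p}e^{-vw/(1-w)}.
\]
Since $t'=t+2ia\lambda^2y/(1-a\lambda^2)$, the result is the coefficient of $\lambda^m$ in $\lambda'^{\,p}k^{p-1}e^{2\pi ik\beta\cdot t'}$. Summing over $k$, $\beta$ and $h$ gives the polylogarithms in (\ref{link}).

For $\beta=0$ the regulated integral (\ref{tauint}) is proportional to $|n|^{2\sigma-p}$. The Fourier transform of $|n|^{-\alpha}$ is $\pi|2\pi k|^{\alpha-1}/[\Gamma(\alpha)\cos(\pi\alpha/2)]$. The sum over $k\ne0$ gives
\be
\frac12N_h(0)\,a^j\,\frac{\Gamma(p+j)}{j!}\,\lim_{\sigma\to0}\frac{\zeta(1-p+2\sigma)}{\Gamma(p-2\sigma)}.
\ee
For $p\ne0$ this is the coefficient of $\lambda^m$ in $\frac12N_h(0)\zeta(1-p)\lambda'^{\,p}$. For $p=0$ it is $-N_1(0)a^j/2j$, which gives the logarithm in (\ref{link}).

There remains $F^0_g$. The integral over $n$ in $\tau_2\Theta^0_g$ is
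\be
\partial_z^m\Big[\sqrt{\frac{\tau_2}{4a}}\;e^{-a\tau_2(z-4\pi b)^2/4\pi}\Big]_{z=0}.
\ee
The bracket is annihilated by $\tau_2^2\partial_{\tau_2}+(\pi/a)\partial_z^2$. With $\mathcal L=-2i\tau_2^2\partial_{\bar\tau}$ we thus have $\mathcal L(\tau_2\Theta^0_{g-1})=-(\pi/a)\,\tau_2\Theta^0_g$, while (\ref{defG}) gives $\mathcal LG_g=\pi G_{g-1}$. The product $\tau_2G_g\Theta^0_{g-1}$ has weight 2, so the integral of its $\bar\tau$ derivative over $\Sigma$ is a boundary term at infinity. This term consists of exponentially small pieces and half-odd powers of $\tau_2$, and its regulated value is zero. Hence $F_g^0=aF_{g-1}^0$.

This proves (\ref{link}) for large $y^2$. The function $F^0_3$ is homogeneous in $y$, and the other terms are real analytic in (\ref{domain}). Continuing along the rays $\mathbb R_+y$ extends (\ref{link}) to the whole domain.\footnote{The restriction $g\ge3$ is needed. The couplings $F_1$ and $F_2$ also contain the conjugate prepotential, and are not almost holomorphic (compare ref.~\cite{ow}). In the rank 3 case this term of $F_2$ is proportional to $\bar\cF_0/(T-\bar T)^4$. It is annihilated by the operator in (\ref{anomaly}) with $g=3$, in agreement with its absence from $F_3$.}

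\medskip\noindent{\it Second step.}
Fix $t_0$ in (\ref{domain}), and let $\ell^0_\gamma$ be the BPS rays at $t_0$. By (\ref{support}) there is a ball $U$ around $t_0$ on which $|Z_\gamma(t)/Z_\gamma(t_0)-1|<1/10$ for all BPS charges. Put
\be
d_\gamma(t,v)=D\big(Z_\gamma(t)/v-rv\big).
\ee
For $t\in U$, and for small $v$ within an angle $\pi/4$ of $\ell_\gamma^0$, this function is holomorphic and
\be
|d_\gamma(t,v)|\le C\,e^{-\kappa\|\gamma\|/|v|}.
\label{dbound}
\ee
For small $\rho$ we may therefore define
\be
\cT(t,\lambda)=\frac1{4\pi^2}\sum_{\gamma\ne0}\Omega(\gamma)\int_{\ell^0_\gamma,\ |v|<\rho}\frac{d_\gamma(t,v)}{v-\lambda}\,dv,
\label{cauchy}
\ee
read as a formal power series in $\lambda$. Its coefficients are holomorphic on $U$, and the odd ones cancel between $\pm\gamma$. At $t_0$ the coefficient of $\lambda^m$ is the sum (\ref{defT}) with $\tZ_\gamma=r$.

Choose a smaller ball $U'$ and a radius $\rho_0$ with the following property. For $t\in U'$ and $|\lambda|\le\rho_0$, the point $t'(\lambda)$ lies in $U$, the map $\lambda'(\lambda)$ is univalent, and $|\lambda'/\lambda-1|<1/10$. Take $\rho\le\rho_0/4$, and change variables in $\cT(t',\lambda')$ by $v=\lambda'(w)$. The difference
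\be
\frac{d_\gamma\big(t'(\lambda),\lambda'(w)\big)\,\partial_w\lambda'(w)}{\lambda'(w)-\lambda'(\lambda)}-\frac{d_\gamma\big(t'(w),\lambda'(w)\big)}{w-\lambda}
\label{kernel}
\ee
has no pole at $\lambda=w$, so it is holomorphic for $|\lambda|\le\rho_0$. On the circle $|\lambda|=\rho_0$ it is at most $Ce^{-\kappa\|\gamma\|/\rho}$, by (\ref{dbound}). Its coefficient of $\lambda^m$ therefore contributes $O(\rho_0^{-m})$ after integration over $w$ and summation over $\gamma$.

We may thus replace the first term of (\ref{kernel}) by the second. By (\ref{samemu}), the numerator of the second term is $D(\mu_\gamma(w))$ with the heterotic $\mu_\gamma$. The path of $w$ can be deformed into the segment $|w|<\rho$ of the ray $\ell_\gamma$ at $t$, followed by a short piece on which $\rho/2\le|w|\le2\rho$. By (\ref{dbound}) these pieces contribute $O((2/\rho)^m)$ in total. The segments give the heterotic sum (\ref{defT}). Using (\ref{trunc}) we conclude that, uniformly on $U'$,
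\be
[\lambda^m]\,\cT(t',\lambda')=F_g+O(C^g).
\label{second}
\ee

\medskip\noindent{\it Third step.}
Let $\cH=\lambda^2(\cF-\cT)$, a formal power series in $\lambda$ with coefficients holomorphic in $t$. By (\ref{link}) and (\ref{second}), the series
\be
\cH^*(t,\bar t,\lambda)=\cH(t',\lambda')
\ee
converges uniformly for $t\in U'$ and small $\lambda$. We show that $\cH$ itself converges, by an argument in the spirit of Forelli's theorem \cite{for}.

The map $\Psi:(t,\lambda)\mapsto(t',\lambda')$ is smooth, holomorphic in $\lambda$, and equal to the identity up to $O(\lambda^2)$. So it is a diffeomorphism near $(t_0,0)$. By inverting the matrix $\partial(t',\lambda')/\partial(t,\lambda)$ we obtain vector fields
\be
V_i=\partial_{\bar t^i}-M_i^{\,j}\,\partial_{t^j}-M_i^{\,0}\,\partial_\lambda
\ee
that annihilate $t'$ and $\lambda'$. Their coefficients are smooth, and holomorphic in $\lambda$. Together with $\partial_{\bar\lambda}$ they span the Cauchy--Riemann operators of the coordinates $(t',\lambda')$.

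The equations $V_i\cH^*=0$ hold order by order in $\lambda$. Pair $V_i\cH^*$ with a test function of $t$, and move the $t$ and $\bar t$ derivatives off $\cH^*$. The result is a holomorphic function of $\lambda$ whose Taylor coefficients all vanish. Hence the sum of the series satisfies $V_i\cH^*=0$ as a distribution. It also satisfies $\partial_{\bar\lambda}\cH^*=0$.

The continuous function $\cH^*\circ\Psi^{-1}$ is therefore a weak solution of the Cauchy--Riemann equations, and so it is holomorphic. Its Taylor series in $\lambda'$ and the series $\cH$ have the same pull-back under $\Psi$. The pull-back preserves the lowest order term of a series, so it is injective. The two series coincide, and $\cH$ converges near $(t_0,0)$.

\medskip
At $t=t_0$ this is the hypothesis (\ref{hyp}) for $\cF_g(t_0)$ with $\tZ_\gamma=r$. Section 5 now gives (III).

As an example take the rank 3 model at $T=iT_2$ with $1<T_2<\sqrt2$. The lightest states are the $W$ bosons, which on the type II side are D4-branes on the fibre. They have $|Z|=T_2^2-1$, while all other BPS charges have $|Z|\ge1$. The term $\alpha_j$ of (\ref{alpha}) contributes $\alpha_j\Gamma(m-j)A_\gamma^{\,j-m}$ to the large $g$ expansion of the integral in (\ref{defT}). Hence
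\be
\cF_g(iT_2)=\frac{(-1)^g\,(2g-2)!}{\pi^2\,[2\pi(T_2^2-1)]^{2g-2}}\Big(1+\frac{1-4\pi^2(T_2^2-1)}{2g-2}+O(g^{-2})\Big).
\ee
The further singularities lie at the other quadratic polynomials $-2\pi i(n+dT-rT^2)$. Their Stokes constants are the coefficients of (\ref{rank3}), with multiple covers counted as in $\bO$.

\section{Concluding remarks}

We have shown that the $c=1$ behaviour found in ref.~\cite{agnt} at an enhanced symmetry point is one term of an exact formula. Every perturbative BPS state contributes the same integral to $F_g$, whatever its mass. This determines the whole Borel plane of the heterotic couplings, and that of the Gromov--Witten potentials of fibre classes. In particular, the large genus behaviour of curves in the fibres determines the indices of vertical bound states of arbitrary D4-brane rank, in the form predicted by the resurgence conjecture.

Our results concern the limit $S\to i\infty$, and they do not prove the conjecture at finite size of the base. The vertical charges are mutually local, so there is no wall-crossing and the jumps (\ref{stokes}) simply add. Terms of order $e^{2\pi iS}$ should bring in the heterotic monopoles and dyons, and with them the non-commuting Stokes automorphisms of ref.~\cite{dk}. The first of these terms would be a natural next case. We have also not treated the corrections in $1/\im S$ to the non-holomorphic couplings. They are absent from the holomorphic potentials of statement (III).

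\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove statements (a) and (b) of section 4. Both follow by moving the $\tau_1$ contour into the complex plane at fixed $\tau_2$.

Treat $\tau=\tau_1+i\tau_2$ and $\bar\tau=\tau_1-i\tau_2$ as independent variables in the upper and lower half planes. Then $\Theta_g=\tau_2^m\,\theta(\tau,\bar\tau)$, where
\be
\theta(\tau,\bar\tau)=\sum_{\gamma\ne0}\Phi_\gamma(\tau)\,(2i\bar Z_\gamma)^m\,e^{i\pi\tau(2|Z_\gamma|^2-\gamma^2)-2\pi i\bar\tau|Z_\gamma|^2}
\ee
is holomorphic in both variables. The charge $\gamma=0$ is absent because $m>0$, and this is the source of the cancellation. If $\im\tau$ and $-\im\bar\tau$ are both at least $h$, then
\be
|\theta(\tau,\bar\tau)|\le\max_\gamma|\Phi_\gamma(\tau)|\ \sum_{\gamma\ne0}|2Z_\gamma|^m\,e^{-\pi h\|\gamma\|^2}.
\label{thetabound}
\ee
The modular transformations extend to independent arguments by analytic continuation:
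\be
\theta(\tau,\bar\tau)=\theta(\tau+1,\bar\tau+1)=\tau\,\bar\tau^{-m-1}\,\theta(-1/\tau,-1/\bar\tau).
\label{Strans}
\ee
Let $\Delta$ be the minimum of $\|\gamma\|^2$ over non-zero $\gamma\in\Lambda^*$, and set $\nu=\min(1,\Delta/20)$.

For (a), only the region $\tau_2\ge1$ needs discussion. We fix $g$ and ignore polynomial factors. Split (\ref{poincare}) according to $\im\omega/\tau_2$.

The terms with $\im\omega=0$ do not depend on $\tau_1$. They multiply $J_g$, which is exponentially small. The terms with $|\im\omega|\ge2\tau_2$ are of order $e^{-4\pi\tau_2\re s}$, which beats $e^{2\pi\tau_2}$ for $\re s>1/2$.

In the terms $\omega=\pm(\tau+d)$, the sum over $d$ extends the $\tau_1$ integral to the real line, with $\omega=\tau$ and $|\omega|^2=\tau\bar\tau$. The integrand is holomorphic for $|\im\tau_1|<\tau_2$ and has Gaussian decay. We shift the contour to
\be
\tau=\tau_2(v+i\nu),\qquad\bar\tau=\tau_2\big(v-i(2-\nu)\big),\qquad v\in\mathbb R .
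\ee
There (\ref{thetabound}) bounds $\theta$ by a constant times $e^{\pi\nu\tau_2(2-\Delta)}$, and
\be
\tau\bar\tau/\tau_2=\tau_2\big(v^2+2\nu-\nu^2-2iv(1-\nu)\big).
\ee
For real $s\ge1$ the integrand is thus bounded by $\exp[-\pi\tau_2(v^2+\nu(\Delta-\nu))]$. For complex $s$ close enough to $[1,\infty)$ the same bound holds with half the exponent. Since $\nu<\Delta$, the integral converges locally uniformly in $s$. This proves (a).

For (b) let $\tau_2\le1$. By periodicity we may shift the contour in (\ref{defJ}) the other way, to
\be
\tau=\tau_2\big(v+i(2-\nu)\big),\qquad\bar\tau=\tau_2(v-i\nu),\qquad|v|\le\frac1{2\tau_2}.
\ee

Suppose first that $v^2\ge4\nu$. The height of $\tau$ is the maximum of $\im\tau/|c\tau+d|^2$ over coprime $c,d$. For $c=0$ this ratio is at most 2. For $|c|=1$ it is at most $\im\tau/|\tau|^2\le(2-\nu)/4\tau_2$. For $|c|\ge2$ it is at most $1/(4\im\tau)\le(2-\nu)/4\tau_2$. Eqs.~(\ref{phibound}) and (\ref{thetabound}), with $h=\nu\tau_2$, then give
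\be
|\Theta_g|\le(Cm)^{m/2}\,\tau_2^{-1-n_V/2}\,e^{\pi(1-\nu/2)/\tau_2}.
\ee

If instead $v^2\le4\nu$, we have
\be
\frac1{5\tau_2}\le\im\Big(-\frac1\tau\Big)\le\frac{1+\nu}{2\tau_2},\qquad
-\im\Big(-\frac1{\bar\tau}\Big)=\frac{\nu}{\tau_2(v^2+\nu^2)}\ge\frac1{5\tau_2}.
\ee
We use the second identity in (\ref{Strans}) together with $|\tau_2^m\,\tau\,\bar\tau^{-m-1}|\le C\nu^{-m-1}$. Applying (\ref{thetabound}) with $h=1/5\tau_2$,
\be
|\Theta_g|\le C\nu^{-m-1}e^{\pi(1+\nu)/\tau_2}\sum_{\gamma\ne0}|2Z_\gamma|^me^{-\pi\|\gamma\|^2/5\tau_2}
\le(Cm)^{m/2}\,e^{\pi(1+\nu-\Delta/10)/\tau_2}.
\ee
Since $\Delta/10\ge2\nu$, the two cases together prove (b) with $\delta=\nu/4$.

\end{document}
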